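\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Adaptive thresholds and Picker-Chooser games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov proved that the threshold bias of the Picker-Chooser game for an increasing property $\cF\subseteq 2^X$ satisfies $b(\cF)=\Omega(1/p_c(\cF))$. This bound can miss by a logarithmic factor. We extend it from random sets to adaptive random processes, and obtain a bound which is tight up to an absolute constant for \emph{every} property with $b(\cF)\ge\log|X|$. In particular, in this range a perfect Chooser is no stronger than a random one, up to a constant factor in the bias. We show that the logarithmic range is best possible. As an application, we find the order of the threshold bias of the $H$-factor game for every uniform hypergraph $H$.
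\end{abstract}

\section{Introduction}

The \emph{Picker-Chooser} (or \emph{Waiter-Client}) game of Beck \cite{beck} is specified by a finite board $X$ with $|X|\ge2$, a family $\cF\subseteq2^X$ and a \emph{bias} $b\in\mathbb N$. As long as at least $b$ elements have not been offered, Picker offers $b$ of them, Chooser keeps one, and the others are discarded. Picker wins if the set kept by Chooser belongs to $\cF$. We refer to \cite{book} for background on positional games.

All our families are \emph{increasing} (closed under taking supersets) and \emph{non-trivial} ($\emptyset\notin\cF$ and $X\in\cF$). Lowering the bias then never hurts Picker, and the \emph{threshold bias} $b(\cF)$ is the largest bias with which she has a winning strategy. Let $\mu_p$ be the law of a set containing each element independently with probability $p$, and define $p_c(\cF)$ by $\mu_{p_c(\cF)}(\cF)=1/2$. Our starting point is the following recent result.

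\begin{theorem}[Nenadov \cite{nenadov}]\label{thm:nenadov}
Every non-trivial increasing property $\cF$ satisfies $b(\cF)\ge(128p_c(\cF))^{-1}$.
\end{theorem}

Together with the Park--Pham theorem \cite{pp}, this locates $b(\cF)$ within a factor $O(\log|X|)$, and for Hamiltonicity a logarithmic factor is indeed lost \cite{bhkl,nenadov}. The reason is that a random set cannot react to its own defects, such as isolated vertices, whereas Picker can. We show that letting the random model react removes the loss.

A \emph{process} on $X$ is a finite sequence $x_1,\dots,x_T$ of random elements of $X\cup\{*\}$, adapted to a filtration $(\cA_t)_{t=0}^T$. The symbol $*$ means that nothing is selected, and the \emph{outcome} of the process is the set of selected elements of $X$. Put
$$
\nu_t(x)=\Pr[x_t=x\mid\cA_{t-1}]\qquad(x\in X).
$$
We call $\sum_t\nu_t(x)$ the \emph{load} of $x$. The process is \emph{$p$-bounded} if, almost surely, all loads are at most $p$. Step $t$ is \emph{busy} if $\nu_t(X)>1/2$. Our main result is as follows.

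\begin{theorem}\label{thm:main}
Let $\cF\subseteq2^X$ be a non-trivial increasing property and let $p>0$. Suppose that the outcome of some $p$-bounded process lies in $\cF$ with probability at least $1/2$, and that the expected number of busy steps of this process is at most $e^{1/(300p)}$. Then
$$
b(\cF)\ge 2^{-14}/p .
$$
\end{theorem}

For $p\le1/2$, a sample from $\mu_p$ is the outcome of a $p$-bounded process with no busy steps. Thus Theorem \ref{thm:main} contains Theorem \ref{thm:nenadov}, up to the value of the constant.

\paragraph{A matching upper bound.}
Unlike Theorem \ref{thm:nenadov}, the new bound has a converse. Define the \emph{adaptive threshold} $p_a(\cF)$ as the infimum of all $p$ for which the outcome of some $p$-bounded process lies in $\cF$ with probability at least $1/2$. Clearly $p_a(\cF)\le p_c(\cF)$. Let $b_r(\cF)$ be the largest bias with which Picker can win with probability at least $1/2$ against a Chooser who keeps a uniformly random element of each offer. (Maker-Breaker games with one random player were studied in \cite{gs,kk}.)

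\begin{corollary}\label{cor:main}
Every non-trivial increasing property $\cF\subseteq2^X$ satisfies
$$
b(\cF)\le b_r(\cF)\le p_a(\cF)^{-1}\le\max\{2^{14}\,b(\cF),\ 300\log|X|\}.
$$
In particular, if any of $b(\cF)$, $b_r(\cF)$, $p_a(\cF)^{-1}$ exceeds $300\log|X|$, then all three agree up to a factor $2^{14}$.
\end{corollary}

\begin{proof}
The first inequality is trivial. A game with bias $b$ against the random Chooser is a $(1/b)$-bounded process, which gives the second. A $p$-bounded process has at most $2p|X|$ busy steps, and $2p|X|\le e^{1/(300p)}$ whenever $1/p>300\log|X|$. So if $1/p_a(\cF)>300\log|X|$, then Theorem \ref{thm:main} applies to every $p$ slightly larger than $p_a(\cF)$.
\end{proof}

One would like to drop the logarithmic term, at least in the comparison of the two Choosers. This is impossible: whichever constant replaces $2^{14}$, the term $300\log|X|$ cannot be replaced by $o(\log|X|)$.

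\begin{theorem}\label{thm:sharp}
For every $K\in\mathbb N$ there is $\eps>0$ such that, on arbitrarily large boards $X$, there are non-trivial increasing properties $\cF$ with $b_r(\cF)\ge\eps\log|X|$ and $b(\cF)<b_r(\cF)/K$.
\end{theorem}

\subsection{Applications}

\paragraph{Hamilton cycles.}
Let each vertex of $K_n$ select three random incident edges. This process is $O(1/n)$-bounded, and Bohman and Frieze \cite{bf} proved that its outcome is Hamiltonian with probability $1-o(1)$. Corollary \ref{cor:main} therefore recovers the linear lower bound of Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak \cite{bhkl} for the Hamiltonicity game.

\paragraph{Factors.}
By a \emph{subgraph} $F$ of a hypergraph $H$ we mean a non-empty set of its edges, and $v(F)$ is the number of vertices they cover. Let $m_1(H)=\max_F e(F)/(v(F)-1)$.

\begin{theorem}\label{thm:factor}
Let $k\ge2$ and let $H$ be a fixed $k$-uniform hypergraph with $h$ vertices and at least one edge. Let $X$ be the edge set of $K_n^{(k)}$, and let $\cF$ be the property of containing $\lfloor n/h\rfloor$ vertex-disjoint copies of $H$. Then $b(\cF)=\Theta(n^{1/m_1(H)})$.
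\end{theorem}

For example, the triangle-factor game has threshold bias $\Theta(n^{2/3})$. Here $p_c=\Theta(n^{-2/3}\log^{1/3}n)$ by the theorem of Johansson, Kahn and Vu \cite{jkv}, so Theorem \ref{thm:nenadov} does not suffice. The case of a single edge is the perfect matching game, which was left open in \cite{nenadov}.

\subsection{Further remarks}

The expectation-threshold $q(\cF)$ is the largest $q$ for which there is a family $\cG$ with $\sum_{I\in\cG}q^{|I|}\le1/2$ such that every member of $\cF$ contains a member of $\cG$. Lemma \ref{lem:first} below gives $q(\cF)\le p_a(\cF)$, so Corollary \ref{cor:main} also refines the first-moment upper bound in \cite{nenadov}. It follows as well that the examples in Theorem \ref{thm:sharp} violate the bound $b(\cF)=\Omega(1/q(\cF))$ conjectured there. We do not determine the order of $b(\cF)$ in general when it is $o(\log|X|)$, and we make no attempt to optimise constants.

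\section{Preliminaries}

Logarithms are natural. We write $S+x$ for $S\cup\{x\}$, with $S+*=S$.

\paragraph{Probabilistic estimates.}
We use Harris's inequality and the following Chernoff bounds. If $Y$ is a sum of independent $[0,1]$-valued variables and $\E Y\le\mu$, then $\Pr[Y\le\E Y-a]\le e^{-a^2/(2\mu)}$ and $\Pr[Y\ge2\mu]\le e^{-\mu/3}$. The second bound also holds for adapted variables whose conditional means always sum to at most $\mu$.

\begin{lemma}\label{lem:first}
The outcome of a $p$-bounded process contains a given set $I$ with probability at most $p^{|I|}$.
\end{lemma}

\begin{proof}
Let $S_t$ be the set selected by time $t$. Put $r_t(y)=p-\sum_{i\le t}\nu_i(y)\ge0$ and $Z_t=\prod_{y\in I\setminus S_t}r_t(y)$. With $x$ and $y$ ranging over $I\setminus S_{t-1}$,
$$
\E[Z_t\mid\cA_{t-1}]\le\prod_y r_t(y)+\sum_x\nu_t(x)\prod_{y\ne x}r_t(y)\le\prod_y\bigl(r_t(y)+\nu_t(y)\bigr)=Z_{t-1}.
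$$
Finally, $Z_0=p^{|I|}$, and $Z_T=1$ if $I\subseteq S_T$.
\end{proof}

\paragraph{Two lemmas on random sets.}
These are needed only for Theorem \ref{thm:factor}. The first is the usual second moment bound for spread families.

\begin{lemma}\label{lem:second}
Let $E$ be a finite set and let $g:E^j\to[0,\infty)$ have average $\bar g$ and vanish on sequences with a repeated entry. Suppose that fixing any $i\ge0$ coordinates and averaging $g$ over the rest always gives at most $\kappa^iM$. Then, with probability at least $(\bar g/M)\exp(-\kappa j^2/(\pi|E|))$, a set $\xi\sim\mu_\pi$ contains all entries of some $y$ with $g(y)>0$.
\end{lemma}

\begin{proof}
Let $Y=(\pi|E|)^{-j}\sum_y g(y)\mathbf 1[y\subseteq\xi]$, so $\E Y=\bar g$. In $\E Y^2$, fix the first sequence. Then choose the $i$ entries that it shares with the second, and their positions in the second. This gives
$$
\E Y^2\le\bar g\sum_i\binom ji j^i(\pi|E|)^{-i}\kappa^iM\le\bar gM\exp\bigl(\kappa j^2/(\pi|E|)\bigr).
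$$
Now use $\Pr[Y>0]\ge(\E Y)^2/\E Y^2$.
\end{proof}

The second is an infimum-convolution inequality in the style of Maurey \cite{maurey} and Talagrand \cite{talagrand}.

\begin{lemma}\label{lem:tau}
Let $g:2^E\to[0,\infty)$ be increasing, with mean $G>0$ under $\mu_\pi$, and let $1\le\lambda\le1/\pi$. Put $g^*(\xi)=\max_{I\subseteq E}\lambda^{-|I|}g(\xi\cup I)$. Then $\E[1/g^*(\xi)]\le1/G$ for $\xi\sim\mu_{\lambda\pi}$.
\end{lemma}

\begin{proof}
By continuity we may assume $g>0$. We induct on $|E|$, the case $E=\emptyset$ being trivial. Fix $z\in E$. On $2^{E\setminus\{z\}}$ define $g_0(\xi)=g(\xi)$ and $g_1(\xi)=g(\xi+z)$, with means $G_0\le G_1$, and let $r=\max\{G_0/G_1,1/\lambda\}$. For $z\notin\xi$ we have $g^*(\xi+z)=g_1^*(\xi)$ and $g^*(\xi)=\max\{g_0^*(\xi),g_1^*(\xi)/\lambda\}$. By induction,
$$
G\cdot\E[1/g^*]\le\bigl(\pi+(1-\pi)r\bigr)\Bigl(\lambda\pi+\frac{1-\lambda\pi}{r}\Bigr)=\Bigl(1+\frac{\pi(1-r)}{r}\Bigr)\bigl(1-\lambda\pi(1-r)\bigr)\le1,
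$$
where we used $1/\lambda\le r\le1$.
\end{proof}

\section{Proof of the main theorem}

Picker always wins with bias $1$, so we may assume $p<2^{-14}$. Set
$$
m=\frac1{2p},\qquad b=\lceil2^{-14}/p\rceil\le\frac m{32},\qquad\eta=2e^{-m/128}.
$$
Call a pair $(S,R)$ of subsets of $X$ \emph{winning} if Picker, playing with bias $b$ on the board $R$, can make Chooser keep a set $S'$ with $S\cup S'\in\cF$. We use three simple facts.
\begin{itemize}
\item[(W1)] If $S\in\cF$ then $(S,R)$ is winning. Enlarging $S$ or $R$ preserves being winning.
\item[(W2)] If $|Q|=b$, $Q\cap R=\emptyset$ and $(S+x,R)$ is winning for all $x\in Q$, then $(S,R\cup Q)$ is winning.
\item[(W3)] If $x\in S$ and $(S,R)$ is winning, then so is $(S,R\setminus\{x\})$.
\end{itemize}
For (W3), Picker skips the round in which she would offer $x$ and pretends that Chooser kept it.

For $s\in[0,1]^X$, an \emph{$s$-sample} is a random pair $(\xi,R)$ of disjoint sets in which, independently for each $y\in X$, we have $y\in\xi$ with probability $16ps_y$ and $y\in R$ with probability $s_y/2$. Think of $\xi$ as a head start and of $R$ as a reserve. Let
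$$
\phi(S,s)=\Pr[(S\cup\xi,R)\text{ is winning}].
$$
The heart of the proof is that a step of a process can hardly increase the expectation of $\phi$.

\begin{lemma}\label{lem:main}
Let $\nu:X\to[0,p]$ satisfy $\nu(X)\le1$. Let $x$ equal each $y\in X$ with probability $\nu(y)$, and equal $*$ otherwise. Let $s\in[1/2,1]^X$ and put $s'_y=s_y(1-m\nu(y))$. Then, for every $S\subseteq X$,
$$
\phi(S,s)\ge\E\,\phi(S+x,s')-\eta\,\mathbf 1[\nu(X)>1/2].
$$
\end{lemma}

The idea is that Picker has two ways of following a step. If most candidates lead to a winning position, she offers $b$ of them. If only a few do, then the head start contains one with at least the probability that the process would have selected one. The obstacle is that an element can be a candidate in many steps but can be offered only once. We therefore hide $x$ in a random set $Q$ and delete $Q$ from the sample, which merely thins it. A planted element is hidden in a similar way in the proof of the spread lemma in \cite{mnsz}.

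\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $Q_0$ contain each $y$ independently with probability $m\nu(y)\le1/2$, and let $(\xi,R)$ be an $s$-sample. Take $x$, $Q_0$ and $(\xi,R)$ independent, and put $Q=Q_0+x$. For every possible value $A$ of $Q$ and every $y\in A$,
$$
\Pr[x=y,\,Q=A]=\nu(y)\,\frac{\Pr[Q_0=A]}{m\nu(y)},\qquad\Pr[x=*,\,Q=A]=(1-\nu(X))\Pr[Q_0=A].
$$
Hence, given $Q$, each element of $Q$ equals $x$ with probability $1/N$, where
$$
N=|Q|+m(1-\nu(X)).
$$

Call $z\in Q\cup\{*\}$ \emph{good} if the pair $((S+z)\cup(\xi\setminus Q),\,R\setminus Q)$ is winning. Given $x$, the pair $(\xi\setminus Q,R\setminus Q)$ is an $s'$-sample with $x$ deleted. By (W1) and (W3),
\begin{equation}\label{eq:good}
\Pr[x\text{ is good}]=\E\,\phi(S+x,s').
\end{equation}

Now condition on $Q$, $\xi\setminus Q$ and $R\setminus Q$. This determines which elements are good. The elements of $Q$ still behave independently, each lying in $\xi$ with probability at least $8p=4/m$ and in $R$ with probability at least $1/4$. We compare the conditional probabilities of the events $\cE=\{(S\cup\xi,R)\text{ is winning}\}$ and $\{x\text{ is good}\}$.

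If $*$ is good, then $\cE$ holds by (W1). Otherwise, let $g$ be the number of good elements of $Q$, so that $x$ is good with probability $g/N$. There are three cases.

\emph{Case 1: $N-g\ge m/4$.} By (W1), $\cE$ holds if $\xi$ contains a good element. This has probability at least
$$
1-(1-4/m)^g\ge\frac{g}{g+m/4}\ge\frac gN .
$$
If $\nu(X)\le1/2$, then $N-g\ge m/2$ and we are always in this case.

\emph{Case 2: $N-g<m/4$ and $N\ge m/2$.} Now $g>m/4$, so the expected number of good elements in $R$ is at least $m/16$. With probability at least $1-e^{-m/128}$ there are at least $m/32\ge b$ of them, and then $\cE$ holds by (W2) and (W1).

\emph{Case 3: $N<m/2$.} This requires $|Q_0|<\E|Q_0|-m/2$, which has unconditional probability at most $e^{-m/8}$.

Averaging over the conditioning and using \eqref{eq:good} proves the lemma.
\end{proof}

It remains to iterate the lemma, and then to let Picker earn the head start by Theorem \ref{thm:nenadov}.

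\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_t$ be the set selected by time $t$, and put $s^t_y=\prod_{i\le t}(1-m\nu_i(y))$. Since the process is $p$-bounded, $s^t_y\ge1-mp=1/2$. Lemma \ref{lem:main} gives
$$
\phi(S_{t-1},s^{t-1})\ge\E[\phi(S_t,s^t)\mid\cA_{t-1}]-\eta\,\mathbf 1[\text{step $t$ is busy}].
$$
Take expectations and sum over $t$. As $\phi(S_T,s^T)=1$ whenever $S_T\in\cF$, we get
$$
\phi(\emptyset,s^0)\ge\frac12-\eta e^{1/(300p)}=\frac12-2\exp\Bigl(\frac1{300p}-\frac1{256p}\Bigr)\ge\frac14 .
$$

Here $s^0$ is the all-ones vector. In an $s^0$-sample, given $R$, the set $\xi$ has law $\mu_{32p}$ on $X\setminus R$. We can therefore fix $R$ such that the increasing family
$$
\cG=\{\xi\subseteq X\setminus R:(\xi,R)\text{ is winning}\}
$$
satisfies $\mu_{32p}(\cG)\ge1/4$. If $\emptyset\in\cG$ we are done, so suppose that $\cG$ is non-trivial. Taking the union of three independent samples shows that $\mu_{96p}(\cG)\ge1-(3/4)^3>1/2$. Thus $p_c(\cG)\le96p$, and in particular $|X\setminus R|\ge2$. Theorem \ref{thm:nenadov} gives $b(\cG)\ge(128\cdot96p)^{-1}\ge2^{-14}/p$, so $b(\cG)\ge b$.

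Picker first plays on $X\setminus R$ and forces a set $\xi\in\cG$. She then wins on $R$, which is still untouched.
\end{proof}

\section{Factors}

We work in a partite setting. Let $V_1,\dots,V_h$ be disjoint sets of size $n$ and let $E=V_1\times\dots\times V_h$. We call the members of $E$ \emph{tuples} and view them as $h$-sets. For a collection $y$ of tuples, $V(y)$ denotes their union. Asymptotic notation refers to $n\to\infty$, and ``whp'' means with probability $1-o(1)$.

\begin{lemma}\label{lem:matching}
For every $h\ge2$ there are a constant $C$ and an adaptive procedure which collects tuples by the following operations.
\begin{itemize}
\item[(S)] Specify $\pi$, and receive each tuple independently with probability $\pi$.
\item[(F)] Specify a vertex $v$ and a set $\cE$ of at least $n^{h-1}/C$ tuples containing $v$, and receive one member of $\cE$.
\end{itemize}
The values $\pi$ always sum to at most $Cn^{1-h}$, and no vertex is specified twice. However the members in (F) are selected, whp the collected tuples contain a perfect matching.
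\end{lemma}

We keep many options for the set of vertices that is still to be covered. Operation (F) removes the vertices that are common to too many options. We find them by passing to a maximal link, as in \cite{alwz}. Operation (S) then shrinks the uncovered set, at a cost which decreases geometrically.

\begin{proof}
Put $\Lambda=e^{20h}$ and $\kappa=\Lambda^h$. Let $S$ be the set of tuples received through (S), and let $V'$ be the set of vertices not covered by the tuples received through (F). The latter tuples will be pairwise disjoint. A set $U\subseteq V'$ is a \emph{leftover} if $S$ contains a perfect matching of $V'\setminus U$. Our goal is to make $\emptyset$ a leftover.

Given an integer $u$ and a vertex set $W$, add to $W$, for each $i$, $u-|W\cap V_i|$ independent uniformly random vertices of $V_i$. Let $\rho(u,W)$ be the probability that the result is a leftover with exactly $u$ vertices in each part. (It is $0$ if some $|W\cap V_i|>u$.) We maintain $u\ge1$ and $\gamma\le h+1$ such that, for some $W$,
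\begin{equation}\label{eq:inv}
\rho(u,W)\ge\Lambda^{|W|}e^{-\gamma u}.
\end{equation}
Since $\rho\le1$, this forces $|W|\le u/10$. We start with $u=n$ and $\gamma=h$, as $\rho(n,\emptyset)=(n!/n^n)^h\ge e^{-hn}$. In each iteration, choose $W$ maximising $\Lambda^{-|W|}\rho(u,W)$.

\emph{The case $W\neq\emptyset$.} Take $v\in W$. For a tuple $f\ni v$, put $\rho_f=\rho(u,W\cup f)$ if $f\cap W=\{v\}$, and $\rho_f=0$ otherwise. The average of these $n^{h-1}$ numbers is $\rho(u,W)$, and by maximality each is at most $\Lambda^{h-1}\rho(u,W)$. So at least $n^{h-1}/(2\Lambda^{h-1})$ tuples satisfy $\rho_f\ge\rho(u,W)/2$. Apply (F) to this set of tuples.

Once $f$ is received and removed from $V'$, the new value of $\rho(u-1,W\setminus\{v\})$ is $\rho_f$. As $\Lambda\ge2e^\gamma$, \eqref{eq:inv} holds with $u-1$ in place of $u$. The vertex $v$ has left $V'$, so it is never specified again.

\emph{The case $W=\emptyset$.} For a sequence $y$ of $|y|\le u$ tuples, put $\rho(y)=\rho(u,V(y))$ if the tuples are disjoint, and $\rho(y)=0$ otherwise. This is the probability that $y$, extended by $u-|y|$ random tuples, is a perfect matching of a leftover. Writing $\rho_0=\rho(u,\emptyset)$, we have
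$$
\rho_0\ge e^{-\gamma u}\qquad\text{and}\qquad\rho(y)\le\kappa^{|y|}\rho_0 .
$$
If $u\le n^{1/3}$, apply (S) with probability $n^{1-h}$ and stop. By Lemma \ref{lem:second} with $g=\rho$ on $E^u$ and $M=\rho_0$, we succeed with probability at least $e^{-\kappa u^2/n}=1-o(1)$.

Suppose now that $u>n^{1/3}$. Set
$$
s=\lfloor u/2\rfloor,\qquad s'=u-s,\qquad\pi=20\kappa\sqrt{un}/n^h,\qquad\eps=\frac{\kappa u}{\pi n^h}=\frac1{20}\sqrt{u/n}.
$$
For $\xi\subseteq E$, let $\rho_\xi$ be defined like $\rho$, with $S\cup\xi$ in place of $S$. Consider the increasing function
$$
\Psi(\xi)=\max\bigl\{e^{\gamma u_0}\Lambda^{-|W_0|}\rho_\xi(u_0,W_0):u_0\in\{s,s'\},\ W_0\subseteq V'\bigr\}.
$$
We claim that
\begin{equation}\label{eq:psi}
\E\Psi(\xi)\ge e^{-\eps u}/2\qquad\text{for }\xi\sim\mu_\pi.
\end{equation}
Let $\cB$ be the set of $a\in E^s$ for which some sequence $y$ of at most $s'$ tuples satisfies $\rho(a,y)\ge\kappa^{|y|}e^{-\gamma s'}$. Recall that $\rho$ has average $\rho_0$ on $E^s$.

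Suppose first that $\rho\mathbf 1_\cB$ has average at least $\rho_0/2$. By Lemma \ref{lem:second} with $M=\rho_0$, with probability at least $e^{-\eps u}/2$ the set $\xi$ contains some $a\in\cB$. For the corresponding $y$ we then have $\rho_\xi(s',V(y))\ge\rho(a,y)$, so $\Psi(\xi)\ge1$.

Otherwise, for each $a\notin\cB$, apply Lemma \ref{lem:second} to $\rho(a,\cdot)$ on $E^{s'}$ with $M=e^{-\gamma s'}$. It shows that $V(a)$ is a leftover for $S\cup\xi$ with probability at least $\rho(a)e^{\gamma s'-\eps u}$. Averaging over $a$ gives
$$
\E\rho_\xi(s,\emptyset)\ge\tfrac12\rho_0e^{\gamma s'-\eps u}\ge\tfrac12e^{-\gamma s-\eps u}.
$$
This proves \eqref{eq:psi}.

Now apply (S) with probability $2\kappa\pi$, receiving a set $\xi$. By \eqref{eq:psi}, Lemma \ref{lem:tau} and Markov's inequality, with probability at least $1-1/u$ there are $I\subseteq E$, $u_0\in\{s,s'\}$ and $W_0$ such that
$$
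\rho_{\xi\cup I}(u_0,W_0)\ge(2\kappa)^{|I|}\Lambda^{|W_0|}e^{-\gamma u_0-\eps u}/(2u).
$$
If there are none, stop. Suppose that $U$ is a leftover for $S\cup\xi\cup I$, and let $J$ be the set of tuples of $I$ used in a matching witnessing this. Then $U\cup V(J)$ is a leftover for $S\cup\xi$. Hence there is a matching $J\subseteq I$ avoiding $W_0$ such that $u'=u_0+|J|$ and $W'=W_0\cup V(J)$ satisfy
$$
\rho_\xi(u',W')\ge2^{-|I|}\rho_{\xi\cup I}(u_0,W_0)\ge\Lambda^{|W'|}e^{-\gamma'u'},\qquad\text{where }\gamma'=\gamma+3\eps+\frac{3\log(2u)}u .
$$
Here we used $u'\ge u/3$. Provided $\gamma'\le h+1$, we get $|J|\le|W'|\le u'/10$, and so $u'\le10s'/9\le2u/3$. We continue with $u'$ and $\gamma'$.

By induction, the values of $u$ at these applications of (S) decrease by a factor of at least $3/2$ each time, and they lie between $n^{1/3}$ and $n$. Thus $\sum\sqrt{u/n}\le6$ and $\sum\log(2u)/u=o(1)$. It follows that $\gamma$ never exceeds $h+0.9+o(1)$, that the total probability of failure is $o(1)$, and that the probabilities used in (S) sum to at most $(240\kappa^2+1)n^{1-h}$.
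\end{proof}

Now let $H$ be a hypergraph on $[h]$ whose edges have size at least $2$ and may be repeated. The board $X_H$ consists of a separate copy of $\prod_{i\in e}V_i$ for each edge $e$ of $H$. For a tuple $f$, let $H_f\subseteq X_H$ be the set of its $e(H)$ projections. An \emph{$H$-factor} is a set $\bigcup_{f\in M}H_f$, where $M\subseteq E$ is a perfect matching.

\begin{lemma}\label{lem:factor}
If $H$ has an edge, then there is an $O(n^{-1/m_1(H)})$-bounded process on $X_H$ whose outcome whp contains an $H$-factor.
\end{lemma}

The proof adapts the coupling argument of Riordan \cite{riordan} and the collapsing argument of Gerke and McDowell \cite{gm}.

\begin{proof}
Suppose first that $H$ has no isolated vertices and is \emph{strictly balanced}, meaning that $H$ is the only subgraph attaining $m_1(H)$. Put $\ell=e(H)$ and $p=n^{-(h-1)/\ell}$. If $\ell=1$, run Lemma \ref{lem:matching} with uniformly random selections in (F). Each tuple then has load at most $(h+1)Cn^{1-h}$, as required. So let $\ell\ge2$. There is $c>0$ such that
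\begin{equation}\label{eq:bal}
p^{-e(F)}n^{-(v(F)-1)}\le n^{-c}\qquad\text{for every subgraph }F\ne H.
\end{equation}

Fix an edge $e^*$ of $H$. Let $f^*$ be the projection of a tuple $f$ to $e^*$, and let $H_f^-=H_f\setminus\{f^*\}$. The process starts by selecting a set $G\sim\mu_p$ from the boards of the edges other than $e^*$. Let $\cG=\{f:H_f^-\subseteq G\}$ and $\beta=p^{\ell-1}$, so that $p\beta=n^{1-h}$.

To \emph{test} $f$ with parameter $\tau$, toss a fresh coin with success probability $\tau$. The test, and the tuple, are \emph{positive} if the coin succeeds and $f\in\cG$. The choice of tests will depend only on the results of earlier tests and on auxiliary randomness. The parameters used on any one tuple will sum to at most $\tau_0=(h+1)p\log^2n$. Put $D=n^{c/(2\ell)}$.

\begin{claim}\label{cl:deg}
Whp, (i) every $x$ equals $f^*$ for only $O(1)$ tuples $f\in\cG$, and (ii) every vertex lies in at most $D$ positive tuples.
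\end{claim}

\begin{proof}
Let $r$ be a large constant. If more than $r^h$ tuples $f\in\cG$ have $f^*=x$, then we can list $r$ of them so that no $H^-_f$ is contained in the union of the earlier ones. Given the earlier tuples, classify the next one by the subgraph $F\ne H$ formed by $e^*$ and the edges whose projections have already appeared. It contributes a factor $O(n^{h-v(F)}p^{\ell-e(F)})=O(n^{-c})$ to the expected number of lists, by \eqref{eq:bal}. This expectation is thus $O(n^{-cr})$, and a union bound gives (i).

For (ii), count lists of $r$ distinct positive tuples through a fixed vertex. Given $G$, Lemma \ref{lem:first} shows that $r$ given tuples all have a successful coin with probability at most $\tau_0^r$. Classify each new tuple by the possibly empty set $F$ of edges other than $e^*$ whose projections have already appeared. It contributes a factor
$$
O\bigl(\tau_0\,p^{\ell-1-e(F)}n^{h-\max\{v(F),1\}}\bigr)=O(\log^2n).
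$$
So (ii) fails at this vertex with probability $O(D^{-r}\log^{2r}n)$, and a union bound applies again.
\end{proof}

\begin{claim}\label{cl:test}
Condition on the results of all earlier tests (but not on $G$), and suppose that they satisfy (ii). Then a test of $f$ with parameter $\tau$ is positive with probability at least $\tau\beta/2$.
\end{claim}

\begin{proof}
Let $K$ be the union of the sets $H^-_{f'}$ over positive $f'$. Work in the product space conditioned on $K\subseteq G$ and on the coins of the positive tests. Let $\cN_1$ be the event that all the negative tests of tuples $f'$ with $H^-_{f'}\cap(H^-_f\setminus K)\ne\emptyset$ are indeed negative. Let $\cN_0$ be the same event for the remaining negative tests. Both events are decreasing, and $A=\{f\in\cG\}$ is independent of $\cN_0$. By Harris's inequality,
$$
\Pr[A\mid\cN_0\cap\cN_1]\ge\Pr[A]\Pr[\cN_1\mid A\cap\cN_0]\ge\beta\Pr[\cN_1\mid A].
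$$
Classify the tuples $f'$ involved in $\cN_1$ by the subgraph $F$ of edges other than $e^*$ whose projections lie in $K\cup H_f^-$. Suppose that $F$ has $j$ components. One of them contains an edge shared with $f$, so by (ii) there are $O(n^{h-v(F)+j-1}D^\ell)$ such tuples. Given $A$, each has a positive test with probability at most $\tau_0p^{\ell-1-e(F)}$. Applying \eqref{eq:bal} to each component of $F$, we obtain $1-\Pr[\cN_1\mid A]=O(n^{-c}D^\ell\log^2n)=o(1)$.
\end{proof}

We now run the procedure of Lemma \ref{lem:matching}. Whenever we hand it a tuple $f$, we will have $f\in\cG$, and our process will select $f^*$. In view of Claim \ref{cl:deg}, we may assume in the analysis that (ii) holds throughout.

For (S), test the tuples one at a time with parameter $2\pi/\beta$. By Claim \ref{cl:test}, each test is positive with some conditional probability $\theta\ge\pi$. If it is positive, hand over the tuple with probability $\min\{1,\pi/\theta\}$. This simulates (S) exactly, and the parameters used on each tuple sum to at most $2Cp$.

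For (F), test all members of $\cE$ with parameter $p\log^2n$, and hand over a uniformly random positive one. By Claim \ref{cl:test} and Chernoff's bound, there are at least $\log^2n/(4C)$ positive tests, except with probability $o(1/n)$. On the other hand, given $G$ and the past, if $|\cE\cap\cG|<1/(8Cp)$ then so many positive tests occur with probability $o(1/n)$. Hence whp every operation (F) produces a tuple and has $|\cE\cap\cG|\ge1/(8Cp)$.

Regard each test in (S), and each entire operation (F), as one step of a process whose filtration contains $G$. Halt the process if (i) fails, if an operation (F) is about to start with $|\cE\cap\cG|<1/(8Cp)$, or if one produces no tuple. Whp none of this happens, and the outcome contains an $H$-factor. By symmetry, an operation (F) hands over any given tuple with conditional probability at most $8Cp$, and each tuple takes part in at most $h$ such operations. By (i), all loads are $O(p)$. This settles the strictly balanced case.

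For general $H$ we induct on $e(H)$. Let $F$ be a minimal subgraph attaining $m_1(H)$. It is strictly balanced, and no other edge of $H$ lies inside $V(F)$. Build an $F$-factor on the parts $V_i$ with $i\in V(F)$. If $F$ contains all edges of $H$, we are done. Otherwise, regard the $n$ copies of $F$ as a single new part.

Let $H'$ be obtained from $H$ by deleting the edges of $F$ and contracting $V(F)$ to a vertex. Its edges have size at least $2$. The board $X_{H'}$ injects into the unused part of $X_H$, and an $H'$-factor completes our $F$-factor to an $H$-factor. If a subgraph $F'$ of $H'$ contains the new vertex, then
$$
e(F')+e(F)\le m_1(H)\bigl(v(F')+v(F)-2\bigr),
$$
and so $e(F')\le m_1(H)(v(F')-1)$. Every other subgraph of $H'$ is a subgraph of $H$. Thus $m_1(H')\le m_1(H)$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $r=\lfloor n/h\rfloor$. Applying Lemma \ref{lem:factor} to $h$ disjoint vertex sets of size $r$ gives $p_a(\cF)=O(n^{-1/m_1(H)})$. Conversely, let $F$ attain $m_1(H)$. Every member of $\cF$ contains $r$ vertex-disjoint copies of $F$. By Lemma \ref{lem:first}, a $p$-bounded process produces these with probability at most
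$$
\frac{n^{v(F)r}}{r!}\,p^{e(F)r}\le\bigl(2eh\,n^{v(F)-1}p^{e(F)}\bigr)^r .
$$
Hence $p_a(\cF)=\Theta(n^{-1/m_1(H)})$, and Corollary \ref{cor:main} completes the proof.
\end{proof}

\section{The logarithmic range is optimal}

We now prove Theorem \ref{thm:sharp}. The board contains a long sequence of lotteries. A random Chooser eventually lets Picker win one, while a perfect Chooser can make her lose any single one. The winning sets are designed so that playing a later lottery spoils the earlier ones.

Fix $K$ and let $b$ be a large multiple of $8$. Asymptotic notation now refers to $b\to\infty$. Set
$$
B=Kb,\qquad\sigma=\frac2b,\qquad L=32K,\qquad\delta=\frac1{8BL^2},\qquad\alpha=\frac{\delta}{6\sigma}=\frac1{96KL^2}.
$$
Let $t=\lceil2\log_2(2/\alpha)\rceil B$, so that $(\alpha/2)^B\ge2^{-t/2}$. Consider a grid of $t$ rows with $2^tB$ elements each, and put
$$
n=tB2^t,\qquad\tau=L^{-t},\qquad J=12(8K)^t .
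$$
Note that $Jn\tau/\sigma=o(1)$. Fix a partition of each row into \emph{standard blocks} of size $B$. A \emph{transversal} is a set with one element in each row. The \emph{weight} of a set $A$ with respect to a set $S$ is $\sigma^{|A\setminus S|}$.

\begin{lemma}\label{lem:system}
Let $M=(b/8)^t$ and $M'=3B^t$. There are transversals $A_1,\dots,A_M$ and $R_1,\dots,R_{M'}$, and partitions $P_1,\dots,P_{M'}$ of the grid into blocks of size $B$, with the following properties.
\begin{itemize}
\item[(a)] Take an independent uniformly random element from each standard block. The resulting set contains some $A_i$ with probability at least $(8K)^{-t}/4$, and some $R_i$ with probability at least $0.9$.
\item[(b)] If $|S|\le\delta n$, then fewer than $n$ of the $A_i$ and fewer than $n$ of the $R_i$ have weight at least $\tau$. The remaining $A_i$ have total weight at most $1/2$.
\item[(c)] If $|D|\ge\alpha n$, then fewer than $n$ of the $P_i$ have no block inside $D$.
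\end{itemize}
\end{lemma}

\begin{proof}
Choose all the objects independently and uniformly at random. For $|S|\le\delta n$, $\lambda\in(0,1]$ and a random transversal $A$, the AM--GM inequality gives $\E\lambda^{|A\setminus S|}\le(\delta+\lambda)^t$.

As $\delta\ge\sigma^2$, a transversal of weight at least $\tau$ has $\delta^{|A\setminus S|}\ge\tau^2$. By Markov's inequality this has probability at most $(2\delta)^t\tau^{-2}=(4B)^{-t}\le1/(8M')$. So either list contains $n$ such transversals with probability at most $8^{-n}$. The $A_i$ of weight less than $\tau$ have expected total weight at most $M(\delta+\sigma)^t\le1/4$. By Chernoff's bound, this total exceeds $1/2$ with probability at most $e^{-1/(12\tau)}\le8^{-n}$.

For (c), expose the blocks of a random partition one by one. Each of the first $\lfloor\alpha n/(2B)\rfloor$ lies inside $D$ with conditional probability at least $(\alpha/2)^B\ge2^{-t/2}$. So none does with probability at most $\exp(-2^{t/2})\le1/(8M')$, and $n$ partitions have no block inside $D$ with probability at most $8^{-n}$. By a union bound over $S$ and $D$, properties (b) and (c) fail with probability $O(4^{-n})$.

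The set in (a) always contains exactly a $B^{-t}$ fraction of all transversals. Averaged over our choices, the first probability in (a) is thus at least $MB^{-t}/2=(8K)^{-t}/2$, and the second is at least $1-e^{-3}>0.95$. The two lists are independent, so (a) holds with probability at least $(8K)^{-t}/8$. This is much larger than $4^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X$ consist of $2J$ disjoint copies $Y_1,\dots,Y_J,W_1,\dots,W_J$ of the grid, called \emph{regions}. Then $\log|X|=O_K(B)$. A set $S$ belongs to $\cF$ if, for some indices $j,a,r$,
\begin{itemize}
\item $S$ contains the copy of $A_a$ in $Y_j$ and the copy of $R_r$ in $W_j$, and
\item $S$ meets every block of $P_r$ in every region $Y_i$ with $i>j$ and every region $W_i$ with $i\ne j$.
\end{itemize}

Against the random Chooser, with bias $B$, Picker offers the standard blocks of $Y_1,Y_2,\dots$ in turn, until she gets some $A_a$ in a region $Y_j$. She next offers the standard blocks of $W_j$. If she gets some $R_r$, she offers the required blocks of $P_r$, all of which are untouched. By (a), she wins with probability at least $0.9(1-e^{-3})>1/2$. Hence $b_r(\cF)\ge B$.

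It remains to prove $b(\cF)<b$. We give a randomised strategy for Chooser which wins with positive probability against any fixed strategy of Picker with bias $b$. The \emph{targets} are the copies of the $A_i$ in the regions $Y_j$ and the copies of the $R_i$ in the regions $W_j$. Weights are taken with respect to the set kept so far. A target is \emph{alive} if none of its elements has been discarded.

A region is \emph{heavy} once at least $2\alpha n$ of its elements have been offered. The \emph{critical round} is the first round after which some $W_j$ is heavy; fix such an index $j^*$. At any time at most one region is \emph{active}, according to the following rules.
\begin{itemize}
\item Until the critical round ends, the active region is the heavy $Y_j$ of largest index, if there is one.
\item If at the end of the critical round some $Y_i$ with $i>j^*$ is heavy, we call the game \emph{spoiled}, and no region is active from then on.
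\item Otherwise $Y_{j^*}$ is active from the end of the critical round onwards.
\end{itemize}
A round is \emph{early} for a region if, at its start, the region is neither heavy nor active. Observe that a region can become active only at the end of a round which is early for it.

Chooser plays as follows. Let $\Phi$ be the total weight of the alive targets in the active region. If at least $b/2$ offered elements lie in that region, he keeps one of them for which $\Phi$ does not increase. Such an element exists by the Erd\H{o}s--Selfridge argument \cite{es}: if each element is kept with probability at most $\sigma$, then the expected contribution of each target does not increase. Otherwise he keeps a uniformly random offered element outside the active region. In both cases $\Phi$ does not increase, and each element outside the active region is kept with probability at most $\sigma$.

During the early rounds of a region, at most $3\alpha n$ of its elements are offered, and $3\alpha n\sigma=\delta n/2$. So, with probability at least $1-2Je^{-\delta n/6}=1-o(1)$, at most $\delta n$ elements of each region are kept during its early rounds. If this ever fails, we stop and count the game as lost. Thus every heavy region has at least $2\alpha n-\delta n\ge\alpha n$ discarded elements.

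We now \emph{mark} some targets.
\begin{itemize}
\item After each early round of a region, mark all its targets of weight at least $\tau$.
\item After the critical round, for each $j\ne j^*$, mark the copy of $R_r$ in $W_j$ whenever no block of $P_r$ in $W_{j^*}$ is entirely discarded.
\item If the game is spoiled by $Y_i$, also mark at that time the copy of $R_r$ in $W_{j^*}$ whenever no block of $P_r$ in $Y_i$ is entirely discarded.
\end{itemize}
By (b) and (c), at most $2n$ targets are ever marked in each region. A target has weight at most $\tau/\sigma$ when it is first marked, since the initial weights are $\sigma^t<\tau$ and the critical round is early for every $W_j$.

Let $Z$ be the total weight of the alive marked targets in regions that have not been active in any round so far. Apart from new marks, which add at most $4Jn\tau/\sigma=o(1)$ in total, $Z$ is a non-negative supermartingale starting at $0$. Hence, with probability $1-o(1)$, we have $Z\le1/4$ throughout. Assume that this holds.

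By (b), when a region becomes active we have $\Phi\le1/4+1/2<1$. So no target in a region is fully kept while that region is active. Also, no marked target in a region $W_j$ is ever fully kept, because these regions are never active.

Suppose that the final set lies in $\cF$, as witnessed by $j,a,r$. Then the copy of $R_r$ in $W_j$ is fully kept, so it is never marked. By the first marking rule, there must be a critical round. No required block of $P_r$ is entirely discarded, so by the other two rules $j=j^*$ and the game is not spoiled. But then $Y_j$ is active until the end, and the copy of $A_a$ in it is not fully kept. This contradiction shows that $b(\cF)<b\le b_r(\cF)/K$.
\end{proof}

\end{document}
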